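\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newenvironment{Proof}{\noindent{\it Proof:}\hspace*{1em}}{\hfill\rule{6pt}{6pt}\medskip}

\title{\bf Simultaneous Embedding of Two Planar Graphs\\ on the Grid in Few Layers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Two planar graphs on the same vertex set need not have crossing-free straight-line drawings with common vertex positions. A natural relaxation allows each graph to be split into several crossing-free layers. For $n$ vertices, the best previous bound on the number of layers was $O(\sqrt n)$. We show that $2^{O(\sqrt{\log n\log\Delta})}$ layers suffice for any two planar graphs of maximum degree $\Delta$. In particular, every graph of thickness two and maximum degree $n^{o(1)}$ has geometric thickness $n^{o(1)}$. For bounded degree and any fixed $\varepsilon>0$, we obtain $O(n^\varepsilon)$ layers on a grid of polynomial size. The main tool is a new separator theorem, valid for all degrees: any two planar graphs on the same vertices can be recursively separated so that a separator of one and a separator of the other share only polylogarithmically many vertices.
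\end{abstract}

\section{Introduction}

This paper is concerned with drawing two planar graphs on one set of points, with straight edges, so that each graph splits into few crossing-free layers. The {\it thickness} of a graph is the least number of planar subgraphs into which its edges can be partitioned. Its {\it geometric thickness}~\cite{deh} is the least number of crossing-free layers into which one of its straight-line drawings can be partitioned. In these terms, we ask how large the geometric thickness of a graph of thickness two can be.

Erten and Kobourov~\cite{ek-dual} showed how to draw a 3-connected planar graph together with its dual on a small grid, and asked how simultaneous embedding can be extended to any two planar graphs. One straight-line layer per graph is enough only in special cases. Brass {\em et al.}~\cite{brass} embed any two paths by taking the $x$-coordinates from one path and the $y$-coordinates from the other. Geyer, Kaufmann and Vr\v{t}o~\cite{gkv} found two trees that cannot be embedded simultaneously, and Angelini {\em et al.}~\cite{agkn} found such a pair consisting of a tree and a path. For arbitrary planar graphs one must therefore allow either bends, as in~\cite{ek-bends}, or more layers.

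The number of layers has been studied in its own right. Eppstein~\cite{epp} proved that graphs of thickness three have unbounded geometric thickness. He asked what happens for thickness two, and whether geometric thickness can be bounded in terms of thickness and a slowly growing function of the number of vertices. Bar\'at, Matou\v{s}ek and Wood~\cite{bmw} showed that no such bound holds in general, even for bounded degree. They proved that there are 10-regular graphs of geometric thickness $\Omega(n^{1/10-\varepsilon})$, and every 10-regular graph is a union of five planar graphs of degree two. On the positive side, the geometric thickness is at most two for graphs of maximum degree four~\cite{dek}, and at most four for 2-degenerate graphs~\cite{jrrs}.

The work closest to ours is that of Duncan~\cite{duncan}. He uses a separator decomposition of one graph for the $x$-coordinates and of the other for the $y$-coordinates. This gives $O(\log n)$ layers for two forests or two outerplanar graphs, and $O(\sqrt n)$ layers for two planar graphs. The method pays one layer for each vertex of a separator, so it cannot do better than $\sqrt n$ even for two copies of the square grid. To our knowledge, $O(\sqrt n)$ was also the best bound known for bounded degree.

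Given planar graphs $G_1$ and $G_2$ on the same $n$ vertices, we seek a {\it $k$-layer simultaneous embedding}, that is, a drawing with the following properties:
\begin{itemize}
\item Each vertex has one position on the integer grid, used by both graphs.
\item Each edge is a straight-line segment, and no three vertices are collinear.
\item The edges of each graph are partitioned into at most $k$ layers.
\item No two edges of the same layer cross.
\end{itemize}
The union $G_1\cup G_2$ then has geometric thickness at most $2k$. The next section shows that $k=n^{o(1)}$ is possible whenever the maximum degree is $n^{o(1)}$. Our construction pays only for the vertices that lie near a separator of $G_1$ {\em and} near a separator of $G_2$, and we show that there can be very few of them.

\section{Algorithm for Embedding Two Planar Graphs}

Throughout, $V$ is the common vertex set, $n=|V|\ge2$, and logarithms are to base two. For $S\subseteq V$, let $N_i^d[S]$ be the set of vertices at distance at most $d$ from $S$ in $G_i$. Let $b_d$ be the largest size of a ball $N_i^d[\{v\}]$, over $v\in V$ and $i=1,2$.

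A {\it tree-partition} of a graph is a partition of its vertices into possibly empty {\it bags}, indexed by the nodes of a rooted tree. Every edge must lie within a bag, or join a bag to the bag of a child node.

\vspace{.2cm}
{\bf Observation:} Suppose that $G_1$ and $G_2$ have tree-partitions with few levels and few children per node, and that each bag of one meets each bag of the other in few vertices. Then few layers suffice, no matter how large the bags themselves are. This is made precise in Lemma~\ref{lem:layers}.

\vspace{.2cm}
The problem thus becomes one of finding such a pair of tree-partitions. Solving it gives our main result.

\begin{theorem}\label{thm:main}
There is an absolute constant $c$ with the following property. For any planar graphs $G_1,G_2$ on the same $n$ vertices and any integer $d$ with $1\le d\le\lceil\log n\rceil$, there is a simultaneous embedding with
\[
O\big(n^{c/d}\,b_d^{\,2}\,\log^{11}n\big)
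\]
layers on a grid of side $n^{O(d)}$.
\end{theorem}

\begin{corollary}\label{cor:main}
Let $G_1,G_2$ be planar graphs on the same $n$ vertices, with maximum degree at most $\Delta$, where $2\le\Delta\le n$.
\begin{enumerate}
\item They have a simultaneous embedding with $2^{O(\sqrt{\log n\log\Delta})}$ layers. The same bound holds for the geometric thickness of every $n$-vertex graph of thickness two and maximum degree $\Delta$.
\item For fixed $\Delta$ and $\varepsilon>0$, they have a simultaneous embedding with $O(n^\varepsilon)$ layers on a grid of polynomial size.
\item If $b_d=d^{O(1)}$, as for subgraphs of square or triangular grids, then $\log^{O(1)}n$ layers suffice.
\end{enumerate}
\end{corollary}

Almost all planar graphs have maximum degree $O(\log n)$~\cite{mr}. The first part therefore gives $n^{o(1)}$ layers for almost all pairs of planar graphs, however their vertices are identified.

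\subsection{Overview of the Algorithm}

The steps are as follows:

\vspace{.2cm}
$\bullet$ Separate each graph recursively along random curves.

\vspace{.1cm}
$\bullet$ Turn each hierarchy of separators into a tree-partition with $d$ levels.

\vspace{.1cm}
$\bullet$ In each graph, label a vertex by its bag and its rank in a queue layout.

\vspace{.1cm}
$\bullet$ Read the two labels of a vertex as its two coordinates, in a large base.

\vspace{.1cm}
$\bullet$ Sort the edges into layers, and perturb the vertices on a finer grid.

\vspace{.2cm}
The first step is where it matters that there are only two graphs. A random separator of a planar graph can be spread so evenly that its vector of inclusion probabilities has small Euclidean norm. By the Cauchy--Schwarz inequality, two independent separators of this kind have a small expected intersection. We need this with high probability, for all pairs of separators at once, and so we make the curves random at every scale.

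We use two published results.
\begin{itemize}
\item Koebe~\cite{koebe}: the vertices of a planar graph can be represented by closed disks with disjoint interiors so that the disks of adjacent vertices touch.
\item Dujmovi\'c {\em et al.}~\cite{queue}: every planar graph has a vertex order $\psi:V\to\{1,\dots,n\}$ and a partition of its edges into at most 49 {\it queues}. No queue contains edges $uv$ and $u'v'$ with $\psi(u)<\psi(u')<\psi(v')<\psi(v)$.
\end{itemize}
Several ideas are also borrowed. Separating a disk representation by a random curve is due to Miller {\em et al.}~\cite{mttv}, and our way of balancing the cut follows Har-Peled~\cite{harpeled}. Curves with fresh randomness at every scale resemble the unpredictable paths of Benjamini, Pemantle and Peres~\cite{bpp}. Building a tree-partition by absorbing the neighbors of the previous bag is a standard device~\cite{do}. Order-preserving sets of edges between two clusters were used as layers in~\cite{dpw}. Pairs of decompositions of a single graph whose bags have small intersections are studied in~\cite{orth}.

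\subsection{The Separator Trees}

For $w\in\mathbb R^V$ and $S\subseteq V$, write $w(S)=\sum_{v\in S}w(v)$. The next lemma gives a random separator on which a weight function is very unlikely to be large, provided that it passes a short list of linear tests.

\begin{lemma}\label{lem:sep}
There is an absolute constant $C$ with the following property. Let $G$ be a planar graph on $V$, and let $X\subseteq V$ be nonempty. Then there are a random partition $X=X'\cup S\cup X''$ and a non-random set $\mathcal F$ of at most $n$ nonnegative vectors in $\mathbb R^V$ such that:
\begin{enumerate}
\item In every outcome, no edge joins $X'$ to $X''$, and $|X'|,|X''|\le0.99|X|$.
\item Every $f\in\mathcal F$ satisfies $\|f\|_2^2\le C\log n$.
\item If a fixed nonnegative $w\in\mathbb R^V$ satisfies $\langle w,f\rangle\le1$ for all $f\in\mathcal F$, then $\Pr[\,w(S)>C\log^3n\,]\le n^{-10}$.
\end{enumerate}
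\end{lemma}

The proof is given in the Appendix.

A {\it separator tree} of $G$ is a rooted binary tree in which each node has a nonempty {\it piece} $X\subseteq V$ and a {\it separator} $S\subseteq X$. The root has piece $V$. The set $X\setminus S$ is partitioned into two sets of size at most $0.99|X|$ with no edge between them, and the nonempty ones are the pieces of the children. Such a tree has at most $H=\lfloor69\log n\rfloor+1$ levels.

\begin{theorem}\label{thm:sep}
Let $G_1,G_2$ be planar graphs on $V$ and let $d\ge0$. They have separator trees such that
\[
\big|N_1^d[S_1]\cap N_2^d[S_2]\big|=O(b_d^{\,2}\log^7n)
\]
for every separator $S_1$ of the first tree and every separator $S_2$ of the second. In particular, the case $d=0$ gives $|S_1\cap S_2|=O(\log^7n)$ with no assumption on the degrees.
\end{theorem}

\begin{Proof}
We may assume that $n>100$. Build both trees from the root down, splitting each piece by Lemma~\ref{lem:sep} with fresh, independent randomness. Define
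\[
K(u,u')=\big|N_1^d[\{u\}]\cap N_2^d[\{u'\}]\big|\qquad(u,u'\in V).
\]
Every row sum and every column sum of $K$ is at most $A=b_d^{\,2}$. By the Cauchy--Schwarz inequality, for all vectors $f,f'$,
\[
f^{T}Kf'\le\Big(\sum_{u,u'}K(u,u')f(u)^2\Big)^{1/2}\Big(\sum_{u,u'}K(u,u')f'(u')^2\Big)^{1/2}\le A\,\|f\|_2\|f'\|_2 .
\]
The intersection that we want to bound has size at most ${\bf1}_{S_1}^{T}K{\bf1}_{S_2}$.

A node of a separator tree is specified by its level and one vertex of its piece. Fix such a specification in each tree, and condition on all choices made above these two levels. If both nodes exist, their pieces are now fixed. Their separators $S_1,S_2$ are independent, with fixed families $\mathcal F_1,\mathcal F_2$.

For $f\in\mathcal F_1$, the vector $w=K^{T}f/(AC\log n)$ satisfies $\langle w,f'\rangle\le1$ for all $f'\in\mathcal F_2$. Apply Lemma~\ref{lem:sep} to $S_2$ for each of these at most $n$ vectors. Except with probability $n^{-9}$,
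\[
f^{T}K{\bf1}_{S_2}\le AC^2\log^4n\qquad\mbox{for all }f\in\mathcal F_1 .
\]
Fix an outcome of $S_2$ for which this holds. Then $w=K{\bf1}_{S_2}/(AC^2\log^4n)$ satisfies $\langle w,f\rangle\le1$ for all $f\in\mathcal F_1$. Applying Lemma~\ref{lem:sep} to $S_1$ gives
\[
{\bf1}_{S_1}^{T}K{\bf1}_{S_2}\le AC^3\log^7n
\]
except with probability $n^{-10}$.

There are at most $(nH)^2$ pairs of specifications, and $2(nH)^2n^{-9}<1$. Hence some outcome satisfies the bound for all pairs of nodes.
\end{Proof}

\subsection{The Labeling}

From now on $d$ is as in Theorem~\ref{thm:main}. Put $g=\lceil H/d\rceil$ and $\beta=2^g$, so that $\beta\le4n^{69/d}$.

\begin{lemma}\label{lem:partition}
The graphs $G_1,G_2$ have tree-partitions $T_1,T_2$ with at most $d$ levels and at most $\beta$ children per node, such that every bag of $T_1$ meets every bag of $T_2$ in at most
\[
\kappa=O\big(d^2\beta^2\,b_d^{\,2}\log^7n\big)
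\]
vertices.
\end{lemma}

\begin{Proof}
Take the separator trees of Theorem~\ref{thm:sep}. In the tree of $G_i$, keep only the nodes at levels $0,g,2g,\dots$, with the inherited ancestor relation. The resulting tree $T_i$ has at most $d$ levels and at most $\beta$ children per node.

For a node $t$ of $T_i$, let $X(t)$ be its piece. Let $\hat S(t)$ be the union of the separators of $t$ and of its descendants fewer than $g$ levels below it in the binary tree. This is a union of fewer than $\beta$ separators. The set $X(t)\setminus\hat S(t)$ is partitioned into the pieces of the children of $t$ in $T_i$, and no edge of $G_i$ joins two of these pieces.

Define the bags from the root down. The bag of the root $t$ is $\hat S(t)$. For any other node $t$, the bag consists of those vertices of $X(t)$ that
\begin{itemize}
\item are not in the bag of a proper ancestor of $t$, and
\item either lie in $\hat S(t)$ or have a neighbor in the bag of the parent of $t$.
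\end{itemize}
The pieces containing a vertex $v$ form a path from the root, ending at the node $t$ with $v\in\hat S(t)$. Hence $v$ lies in exactly one bag.

Let $uv$ be an edge, where $u$ is in the bag of $t$ and the bag of $v$ is at the same level or deeper. For a proper ancestor $t'$ of $t$, neither $u$ nor $v$ lies in $\hat S(t')$, since otherwise it would have been put in a bag above the level of $t$. As they are adjacent, $u$ and $v$ therefore stay in the same piece all the way down to $t$, so $v\in X(t)$. If $v$ is not in the bag of $t$, then $v\notin\hat S(t)$, so $v\in X(t'')$ for a child $t''$ of $t$. Since $v$ is adjacent to $u$, it is then in the bag of $t''$. Thus we have a tree-partition.

By induction on the level, each vertex in the bag of $t$ is within distance $d$ of $\hat S(t')$, where $t'$ is $t$ or one of its ancestors. So each bag is covered by at most $d\beta$ sets $N_i^d[S]$, with $S$ a separator of the binary tree. Theorem~\ref{thm:sep} now gives the bound on $\kappa$.
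\end{Proof}

Number the children of each node of $T_i$ with distinct numbers from $1,\dots,\beta$. The {\it address} of a node is the sequence of these numbers along the path from the root. Fix an order $\psi_i$ and a partition into 49 queues for $G_i$. The {\it $i$-label} of a vertex $v$ is the address of its bag in $T_i$, followed by the single digit $\beta+\psi_i(v)$.

Every label has at most $d$ digits, and all digits lie in $\{1,\dots,D\}$, where $D=\beta+n$. The last digit of a label is larger than $\beta$, and the other digits are at most $\beta$.

\subsection{The Placement of the Vertices}

Let $M=9D^2$. The {\it value} of a sequence $a_1,\dots,a_\ell$ is $\sum_{j=1}^{\ell}a_jM^{-j}$. We place $v$ at $(x(v),y(v))$, where $x(v)$ is the value of its 1-label and $y(v)$ is the value of its 2-label.

The digits after position $j$ contribute little:
\begin{equation}\label{eq:tail}
0\le\sum_{h>j}a_hM^{-h}\le2D\,M^{-j-1}.
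\end{equation}
For a node $t$ at level $j$, let $I(t)$ be the closed interval of length $2DM^{-j-1}$ whose left endpoint is the value of the address of $t$. By~(\ref{eq:tail}), it contains the value of every label that begins with this address. Distinct addresses of length $j$ have values at least $M^{-j}$ apart, and $2D<M$. Hence distinct nodes at the same level of $T_i$ have disjoint intervals.

\subsection{Proof of Correctness}

\begin{lemma}\label{lem:layers}
In this placement, the edges of each graph can be partitioned into at most
\[
d^2(\beta+1)^2\big(\kappa+49\beta^4\big)
\]
layers, so that any two edges of a layer either share an endpoint or are disjoint.
\end{lemma}

\begin{Proof}
By symmetry it is enough to treat $G_1$. We write each edge as $uv$ with $\psi_1(u)<\psi_1(v)$.

\vspace{.2cm}
{\it Groups.}\hspace*{.2cm} Let $s$ be the node of $T_1$ nearest to the root whose bag contains $u$ or $v$. Let $t$ be the lowest common ancestor in $T_2$ of the nodes whose bags contain $u$ and $v$. We put $uv$ in the {\it group} $(s,t)$. The edge lies in the rectangle $I(s)\times I(t)$.

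If two different groups have their first nodes at the same level and their second nodes at the same level, then their rectangles are disjoint, and they can reuse the same layers. There are at most $d^2$ pairs of levels. It therefore suffices to split one group into $(\beta+1)^2(\kappa+49\beta^4)$ layers.

Fix a group $(s,t)$. For the endpoints of its edges, delete the address of $s$ from the 1-label and the address of $t$ from the 2-label. This changes the positions by an invertible affine map, so we may work with the shortened labels and their values. For every edge $uv$ of the group:
\begin{enumerate}
\item[(a)] Each of $u,v$ lies in the bag of $s$ or of a child of $s$, so its 1-label has one or two digits.
\item[(b)] The 2-labels of $u$ and $v$ begin with different digits, by the choice of $t$.
\end{enumerate}

{\it Exposed Vertices.}\hspace*{.2cm} Call an endpoint of an edge of the group {\it exposed} if its 2-label has at most two digits, that is, if it lies in the bag of $t$ or of a child of $t$. By (a), the exposed vertices lie in at most $(\beta+1)^2$ intersections of a bag of $T_1$ with a bag of $T_2$. So there are at most $(\beta+1)^2\kappa$ of them. Assign each edge with an exposed endpoint to one such endpoint, and let the edges assigned to the same vertex form a layer. Any two edges of this layer share an endpoint.

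\vspace{.2cm}
{\it The Remaining Edges.}\hspace*{.2cm} For every other edge $uv$, both 2-labels have at least three digits, so their first two digits are at most $\beta$. The {\it type} of $uv$ records:
\begin{itemize}
\item its queue;
\item the bag of $u$ and the bag of $v$ in $T_1$;
\item the first two digits of the 2-label of $u$, and those of $v$.
\end{itemize}
There are at most $49(\beta+1)^2\beta^4$ types. We let each type be a layer.

Let $uv$ and $u'v'$ be edges of the same type with four distinct endpoints, and assume that $\psi_1(u)<\psi_1(u')$. They belong to the same queue, so $\psi_1(v)<\psi_1(v')$. The 1-labels of $u$ and $u'$ differ only in their last digit, and the same is true of $v$ and $v'$. By (a),
\[
x(u')-x(u)\ge M^{-2},\qquad x(v')-x(v)\ge M^{-2}.
\]
The corresponding 2-labels agree in their first two digits, so~(\ref{eq:tail}) gives
\[
|y(u')-y(u)|\le2DM^{-3},\qquad|y(v')-y(v)|\le2DM^{-3}.
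\]
By~(\ref{eq:tail}) and (b),
\[
|x(v)-x(u)|\le\frac{2D}{M},\qquad|y(v)-y(u)|\ge\frac1M-\frac{2D}{M^2}\ge\frac1{2M}.
\]
Thus $\sigma=(x(v)-x(u))/(y(v)-y(u))$ satisfies $|\sigma|\le4D$. The linear function $L=x-\sigma y$ is constant on the segment $uv$, and
\[
L(u')-L(u)\ge M^{-2}-8D^2M^{-3}>0 .
\]
In the same way $L(v')-L(v)>0$. So $u'v'$ lies strictly on one side of the line through $u$ and $v$, and the two edges are disjoint.
\end{Proof}

\subsection{Grid Size}

\begin{lemma}\label{lem:grid}
The layers of Lemma~\ref{lem:layers} form a simultaneous embedding after the vertices are moved to suitable points of a grid of side $O(n^2M^{2d})$.
\end{lemma}

\begin{Proof}
Multiply all coordinates by $W=M^d$. The vertices become distinct integer points in $[0,W]^2$. Two disjoint segments between such points are at distance at least $1/(2W)$. Multiply again by $16Wn^2$, so that this distance becomes at least $8n^2$.

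Now move the vertices one at a time, each by an integer vector in $[0,n^2]^2$, avoiding the lines through two vertices already moved. This is possible because there are fewer than $n^2$ such lines, and each contains at most $n^2+1$ of the $(n^2+1)^2$ available positions.

Each vertex moves by less than $2n^2$, so disjoint edges remain disjoint. No three vertices are collinear, so edges with a common endpoint meet only there.
\end{Proof}

\vspace{.2cm}
{\it Final Count.}\hspace*{.2cm} By Lemmas~\ref{lem:partition} and~\ref{lem:layers}, the number of layers is $O(d^4\beta^6b_d^{\,2}\log^7n)$. Here $d=O(\log n)$ and $\beta\le4n^{69/d}$. Also $M=n^{O(1)}$, so the grid has side $n^{O(d)}$. This proves Theorem~\ref{thm:main}.

For Corollary~\ref{cor:main}, note that $b_d\le\Delta^{d+1}$. The first part follows by taking $d=\lceil\sqrt{\log n/\log\Delta}\,\rceil$, since $n^{c/d}$, $b_d^{\,2}$ and $\log^{11}n$ are then all $2^{O(\sqrt{\log n\log\Delta})}$. For a graph of thickness two, apply this to its two planar subgraphs. The second part follows by taking $d=\lceil2c/\varepsilon\rceil$ for large $n$, and the third by taking $d=\lceil\log n\rceil$.

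\section{Conclusion and Open Problems}

Any two planar graphs of maximum degree $n^{o(1)}$ can be drawn on common points, with straight edges, in $n^{o(1)}$ crossing-free layers. This gives a bound of the kind Eppstein asked for, in the case of thickness two and small degree. By~\cite{bmw}, the corresponding statement is false for five planar graphs, even of degree two.

We have not removed the condition on the degrees, and for general planar graphs our bound does not improve on $O(\sqrt n)$. The degrees matter only because the bags of Lemma~\ref{lem:partition} absorb the neighbors of the separators. Do $n^{o(1)}$ layers suffice for every pair of planar graphs? For bounded degree, does a polylogarithmic number suffice, as it does for two grids? Finally, our construction starts from exact disk representations, and we have not analyzed its running time. Is there a fast combinatorial way to find the separator trees of Theorem~\ref{thm:sep}?

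\appendix
\noindent{\large\bf Appendix}

\vspace{.3cm}
\noindent{\bf Proof of Lemma~\ref{lem:sep}.}
If $|X|\le100$, take $S=X$ and let $\mathcal F$ consist of the unit vectors of the vertices of $X$. The lemma then holds for any $C\ge100$. So assume that $|X|>100$, and put $m=\lceil20\log n\rceil$ and $\delta=2^{-m}$.

Represent the vertices $v\in X$ by closed disks $D_v$ with disjoint interiors, so that the disks of adjacent vertices touch. Take a smallest closed axis-parallel square that contains at least $|X|/100$ of the centers. Scale and translate the picture so that this square is $[3/8,5/8]^2$.

\vspace{.2cm}
{\it Part 1. The random curve.}\hspace*{.2cm}
A {\it dyadic interval of level $j$} has the form $I=[a2^{-j},(a+1)2^{-j}]\subseteq[0,1]$ with $a$ an integer. Let $\Lambda_I$ be the function that is zero outside $I$ and at its endpoints, equals one at its midpoint, and is linear on each half of $I$. Define
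\[
\varphi(s)=\eta+\sum_I\xi_I\Lambda_I(s)\qquad(0\le s\le1),
\]
where $I$ ranges over the dyadic intervals of levels $0,\dots,m-1$. The variable $\eta$ is uniform in $[1/8,1/4]$, each $\xi_I$ is uniform in $[-|I|/(8m),\,|I|/(8m)]$, and all are independent.

Each level contributes at most $1/(4m)$ to the slope, so $\varphi$ is 1-Lipschitz. The sum over $I$ has absolute value less than $1/(4m)$, so $0<\varphi<3/8$.

Consider the graph of $\varphi$ and its three images under rotation about $(1/2,1/2)$ by multiples of $90^\circ$. Each of these four curves runs along one side of the unit square. Let $R$ be the set of points of the unit square that lie strictly on the inner side of all four. Then $R$ contains $[3/8,5/8]^2$, and its boundary lies on the four curves.

Let $S$ consist of the vertices whose disks meet one of the curves. Let $X'$ consist of the other vertices with center in $R$, and let $X''$ be the rest of $X$. The disks of $X'$ lie in $R$ and those of $X''$ lie outside it, so no edge joins $X'$ to $X''$. At least $|X|/100$ centers lie in $R$, so $|X''|\le0.99|X|$. The unit square is covered by 25 squares of side $1/5$, each containing fewer than $|X|/100$ centers, so $|X'|\le|X|/4$. This proves the first statement.

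\vspace{.2cm}
{\it Part 2. The test vectors.}\hspace*{.2cm}
Only disks that meet the unit square can contribute to $S$. For each such disk choose a point $p_v=(s_v,t_v)\in D_v\cap[0,1]^2$, and let $\rho_v$ be the minimum of its radius and one. There is a disk $D'_v\subseteq D_v$ of radius $\rho_v$ that contains $p_v$. Let $U$ be the set of these vertices with $\rho_v\ge\delta$.

For a point $P\in[0,1]^2$ define
\[
f_P(v)=\frac{\rho_v}{\rho_v+|P-p_v|}\quad\mbox{for }v\in U,\qquad f_P(v)=0\quad\mbox{otherwise},
\]
and let $\mathcal F=\{f_{p_u}:u\in U\}$.

For $v\in U$ and $z\in D'_v$, we have $\delta+|z-P|\le3(\rho_v+|P-p_v|)$ and $|z-P|\le4$. The disks $D'_v$ have disjoint interiors and areas $\pi\rho_v^2$. Hence
\[
\|f_P\|_2^2\le\frac9\pi\sum_{v\in U}\int_{D'_v}\frac{dz}{(\delta+|z-P|)^2}
\le18\int_0^4\frac{r\,dr}{(\delta+r)^2}\le18\ln(1+4/\delta)=O(\log n).
\]
This proves the second statement.

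Now let $w$ be as in the third statement. Given $P$, choose $u\in U$ with $p_u$ nearest to $P$. Then $|p_u-p_v|\le2|P-p_v|$ for all $v\in U$, so $f_P\le2f_{p_u}$. Therefore
\begin{equation}\label{eq:allP}
\langle w,f_P\rangle\le2\qquad\mbox{for every }P\in[0,1]^2 .
\end{equation}
This also holds if $U$ is empty.

It suffices to bound the weight of the disks that meet the graph of $\varphi$. The same argument applies to the other three curves after rotating the picture, which does not change $\mathcal F$. If $D_v$ meets the graph of $\varphi$, then the event
\[
E_v:\qquad|\varphi(s_v)-t_v|\le4\rho_v
\]
occurs. For $\rho_v<1$ this follows from the Lipschitz property, and for $\rho_v=1$ the event is certain. The randomness of $\eta$ alone gives $\Pr[E_v]\le64\rho_v$. So the probability that $E_v$ occurs for some $v$ with $\rho_v<\delta$ is at most $64n^{-19}$. It remains to bound
\[
Z=\sum_{v\in U}w(v)\,{\bf1}[E_v].
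\]

{\it Part 3. Conditional expectations.}\hspace*{.2cm}
For $0\le j\le m$, let $\mathcal A_j$ denote the values of $\eta$ and of all $\xi_I$ of level less than $j$. Assign each $v\in U$ to the interval of level $j$ that contains $s_v$, choosing the right-hand one in case of a tie. Let $Z_I$ be the part of $Z$ contributed by the vertices assigned to $I$. We claim that for every interval $I$ of level $j$,
\begin{equation}\label{eq:cond}
{\rm E}[\,Z_I\mid\mathcal A_j\,]\le\mu,\qquad\mbox{where }\mu=448m .
\end{equation}

The values $\mathcal A_j$ determine the two points of the curve above the endpoints of $I$. Let $v$ be assigned to $I$, let $\tau$ be the distance from $s_v$ to the nearer endpoint of $I$, and let $P$ be the point of the curve above that endpoint.

Suppose that $E_v$ has positive conditional probability. By the Lipschitz property, $|P-p_v|\le2\tau+4\rho_v$, and hence
\[
f_P(v)\ge\frac{\rho_v}{7\max\{\rho_v,\tau\}} .
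\]
If $\tau\le\rho_v$, then $f_P(v)\ge1/7$. If $\tau>\rho_v$, then $|I|>\delta$, so $j<m$. In this case the term $\xi_I\Lambda_I(s_v)$ is uniform in $[-\tau/(4m),\,\tau/(4m)]$ and independent of the other terms of $\varphi(s_v)$. It follows that $\Pr[E_v\mid\mathcal A_j]\le16m\rho_v/\tau$. In both cases,
\[
\Pr[\,E_v\mid\mathcal A_j\,]\le112m\,f_P(v).
\]
Multiply by $w(v)$ and sum over $v$. There are two possible points $P$, so~(\ref{eq:allP}) gives~(\ref{eq:cond}).

\vspace{.2cm}
{\it Part 4. Concentration.}\hspace*{.2cm}
Let $Y_j={\rm E}[Z\mid\mathcal A_j]$. Then $Y_m=Z$, and $Y_0\le\mu$ by~(\ref{eq:cond}). Fix $j<m$ and condition on $\mathcal A_j$. We have $Y_{j+1}=\sum_IW_I$, where $I$ ranges over the intervals of level $j$ and $W_I={\rm E}[Z_I\mid\mathcal A_{j+1}]$.

Given $\mathcal A_j$, the variable $W_I$ depends only on $\xi_I$, so the $W_I$ are independent. Their conditional expectations add up to $Y_j$. Applying~(\ref{eq:cond}) to the two halves of $I$ gives $0\le W_I\le2\mu$. Since $e^z\le1+z+z^2$ for $0\le z\le1$, we obtain
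\[
{\rm E}\big[e^{\theta Y_{j+1}}\mid\mathcal A_j\big]\le e^{\theta(1+2\mu\theta)Y_j}
\qquad\mbox{for }0\le\theta\le\frac1{2\mu}.
\]

Let $\lambda=1/(8\mu m)$. Apply this inequality for $j=m-1,\dots,0$, starting with $\theta=\lambda$. As long as $\theta\le2\lambda$, each step multiplies $\theta$ by at most $1+1/(2m)$. Since $(1+1/(2m))^m<2$, the parameter never exceeds $2\lambda$. Hence
\[
{\rm E}\big[e^{\lambda Z}\big]\le{\rm E}\big[e^{2\lambda Y_0}\big]\le e^{2\lambda\mu}\le2 .
\]
By Markov's inequality, $Z>160\mu m\ln n$ has probability at most $2n^{-20}$.

Summing over the four curves, we have $w(S)\le640\mu m\ln n=O(\log^3n)$, except with probability at most $4(64n^{-19}+2n^{-20})\le n^{-10}$. This proves the third statement. \hfill\rule{6pt}{6pt}

\end{document}
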